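\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\La}{\Lambda_{\cc}}
\newcommand{\NN}{\mathcal{N}_\lambda}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}
\begin{abstract}
For $0<\lambda<1/e$, every point of the Julia set of $\lambda e^z$ outside a set of Hausdorff dimension $1$ is the endpoint of a hair. We study what remains of this paradox of Karpi\'nska when the Julia set is the plane and hairs need not land. For $e^z$, and for every $\lambda>1/e$, it fails: the exceptional set has dimension strictly between $1$ and $2$, equal to the root of a pressure equation. If the orbit of $0$ is finite, as for $\lambda=2\pi i$, the paradox holds on the whole plane, and one set of dimension $1$ contains the accumulation sets of all non-landing hairs. In both cases almost every point of the plane is the endpoint of a hair.
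\end{abstract}

\title[The set where no hair lands]{Dimension of the set where no hair of an exponential map lands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the exponential maps
\[f(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\},\]
and the question of how much of the Julia set $J(f)$ can be reached by hairs.

For $0<\lambda<\frac1e$ the Julia set has Hausdorff dimension $2$ and consists of disjoint curves, called hairs, together with their endpoints. B.~Karpi\'nska \cite{K} discovered that removing the endpoints leaves a set of dimension $1$. D.~Schleicher and J.~Zimmer \cite{SZ1} constructed hairs for every $\lambda$ and showed that their union always has dimension $1$. The other half of the paradox, that the remaining points are endpoints, is more delicate. D.~Schleicher \cite{S} proved it for cosine maps with strictly preperiodic critical orbits, whose Julia set is the plane. For exponential maps, L.~Rempe \cite{R} showed that the Julia set splits into landing hairs and their endpoints only if there is an attracting or parabolic cycle. We measure the defect by the size of the set
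\[\NN=\{z\in J(f): z\text{ lies on a hair, or no hair lands at }z\}.\]

To describe what is known, let $\lambda>\frac1e$, so that $J(f)=\C$. The \emph{itinerary} of $z$ is the sequence $\cc=c_0c_1\ldots$ for which $f^n(z)\in P_{c_n}$, where
\[P_k=\{z\in\C:(2k-1)\pi<\Im z\leqslant(2k+1)\pi\},\]
and $\La$ is the set of points with itinerary $\cc$. R.~Devaney \cite{D1} found an indecomposable continuum associated with $\Lambda_{000\ldots}$. R.~Devaney and X.~Jarque \cite{DJ} showed that hairs whose bounded itineraries contain sufficiently long blocks of zeros accumulate on indecomposable continua, and R.~Opoka \cite{O} gave such examples with unbounded itineraries. Non-landing hairs also exist when the orbit of $0$ is finite \cite{DJM,FZ,R}.

Taken one at a time, these sets are small. {\L}.~Pawelec and A.~Zdunik \cite{PZ} proved that $\dim_H\La=1$ for bounded $\cc$. J.~Horbaczewska, R.~Opoka and {\L}.~Pawelec \cite{HOP} proved it for $\lambda=1$ and every non-empty $\La$, and they point out that their method does not reach $\lambda=2\pi i$. Since uncountably many hairs fail to land, such results give no upper bound for $\NN$. As far as we know, even its area was unknown. We find its dimension in both situations.

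For $\lambda>\frac1e$ let $\alpha$ be the fixed point of $f$ with $0<\Im\alpha<\pi$. It is repelling, with multiplier $f'(\alpha)=\alpha$. Define the pressure
\[\PP(t)=\limsup_{n\to\infty}\frac1n\log\sum_w|(f^n)'(w)|^{-t},\]
where the sum runs over all $w$ with $f^n(w)\in\{\alpha,\bar\alpha\}$ and $|w-\alpha|<\frac12\Im\alpha$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\lambda>\frac1e$. The equation $\PP(t)=t\log|\alpha|$ has exactly one solution $d_\lambda$ in $(1,\infty)$, and
\[1<\dim_H\NN=d_\lambda<2.\]
The union of the accumulation sets of all non-landing hairs also has dimension $d_\lambda$. So does the union of those which are indecomposable continua with bounded itineraries.
\end{thm}

Thus for $e^z$ the theorem of \cite{HOP} has no version for all non-landing hairs at once. For $2\pi i e^z$ such a version does hold.

\begin{thm}\label{thm:psf}
If the orbit of $0$ is finite, for instance if $\lambda=2\pi i$, then
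\[\dim_H\NN=1.\]
The union of all hairs and of the accumulation sets of all non-landing hairs also has dimension $1$.
\end{thm}

\begin{cor}
If $\lambda>\frac1e$, or if the orbit of $0$ is finite, then Lebesgue almost every point of the plane is the landing point of a hair.
\end{cor}

To prove Theorem \ref{thm:main} we need to know which hairs land, a question raised by Devaney (see \cite{D2}). Let $m_n$ be the number of consecutive zeros in $\cc$ starting at position $n$.

\begin{dfn}
A \emph{chain} for $\cc$ is a sequence of integers $0\leqslant p_0<p_1<\ldots$ whose gaps $\ell_r=p_r-p_{r-1}$ satisfy
\[\ell_{r+1}\geqslant \ell_r+2\quad\text{and}\quad m_{p_r}\geqslant\ell_r\qquad\text{for all }r\geqslant1.\]
We call $\cc$ \emph{tame} if $|c_n|\leqslant\exp^{\lfloor\sqrt n\rfloor}(1)$ for all large $n$, where the exponent denotes iteration.
\end{dfn}

\begin{thm}\label{thm:crit}
Let $\lambda>\frac1e$ and let $\cc$ be a tame itinerary which does not end in zeros.
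\begin{enumerate}[(a)]
\item The hair of $\cc$ lands if and only if $\cc$ has no chain.
\item The hair accumulates at one of its own points if and only if $\limsup(m_n-n)>-\infty$.
\item The continuum $\La\cup\{\infty\}$ is indecomposable if and only if $\limsup(m_n-n)=+\infty$.
\end{enumerate}
Without tameness, the absence of chains still implies landing.
\end{thm}

For example, the hair of $1\,0\,1\,0^2\,1\,0^3\ldots$ lands, by \eqref{eq:chain} below. The hair of $1\,0^2\,1\,0^4\,1\,0^6\ldots$ accumulates on a bounded non-degenerate continuum disjoint from it.

Several ingredients are borrowed. Covering thin neighbourhoods of lines to obtain dimension $1$ goes back to \cite{K}. Proving landing by pulling back pieces of rays along an orbit is classical, see \cite{Pr,S,BL}. Thermodynamic formalism for $e^z$ was developed in \cite{UZ}, and our pressure equation is of the kind found in shrinking target problems \cite{HV}. We do not treat other parameters, and we do not decide which itineraries beyond the tame ones have landing hairs.

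\section{Definitions and notations}

We write $\N=\{0,1,\ldots\}$, $\sigma$ for the shift, and $B(a,r)$ for an open disc. The letter $C$ stands for positive constants, which may depend on $\lambda$ and on parameters fixed earlier. A statement holds at \emph{late} times if it holds at all times beyond a threshold depending on the orbit. We use Koebe's theorem in the following form (see \cite{Pom}).

\begin{thm}\label{thm:Koebe}
If $\varphi$ is univalent on $B(a,r)$, then $|\varphi''(a)|\leqslant 4|\varphi'(a)|/r$, and the image of $\varphi$ contains $B(\varphi(a),r|\varphi'(a)|/4)$.
\end{thm}

Let $\rho$ be the distance given by the metric $|dw|/\Im w$ on the upper half-plane $\HH$. For $\varphi$ univalent on $\HH$ we have
\begin{equation}\label{eq:Koebe}
|\varphi'(w')|\leqslant e^{4\rho(w,w')}|\varphi'(w)|,\qquad
\rho(w,w')\leqslant 2\log\Big(1+\frac{|w-w'|}{\sqrt{\Im w\,\Im w'}}\Big).
\end{equation}
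The hyperbolic metric of a strip of height $\pi$ is at least the Euclidean one.

Let $F(\tau)=e^\tau-1$. A sequence $\cc\in\Z^\N$ is \emph{exponentially bounded} if $\tau_\cc=\limsup F^{-n}(2\pi|c_n|)$ is finite. Every itinerary of a point has this property. The next theorem collects results of \cite{SZ1}; see also \cite[Sections 2 and 3]{R}.

\begin{thm}\label{thm:SZ}
Let $\cc$ be exponentially bounded. Suppose that $0$ does not escape, or that $\lambda>\frac1e$ and $\cc$ does not end in zeros. Then there is an injective curve of escaping points $\gamma_\cc\colon(\tau_\cc,\infty)\to\C$, the hair of $\cc$, such that $f(\gamma_\cc(\tau))=\gamma_{\sigma\cc}(F(\tau))$ and
\begin{equation}\label{eq:tail}
|\gamma_\cc(\tau)-(\tau-\Log\lambda+2\pi ic_0)|<e^{-\tau/2}\quad\text{for }\tau\geqslant 2\sup_nF^{-n}(2\pi|c_n|)+C.
\end{equation}
Different hairs are disjoint, and their vertical order near $+\infty$ is the lexicographic one. The union of all hairs has dimension $1$. Every escaping point lies on a hair, or is the landing point of a hair, or (for $\lambda>\frac1e$) has a real iterate.
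\end{thm}

The \emph{accumulation set} of a hair is the set of its limit points in the Riemann sphere as $\tau\downarrow\tau_\cc$. The hair \emph{lands} if this set is a single point of $\C$. For $\lambda>\frac1e$ the hairs of sequences ending in zeros lie in the closed sets $f^{-n}(\R)$, which are countable unions of analytic curves.

\section{Proof of the landing criterion}\label{sec:crit}

In this section and the next one, $\lambda>\frac1e$.

\subsection{Real orbits}
Every real orbit increases to $+\infty$. Put
\[b_k=f^k(0),\qquad D_k=(f^k)'(0)=b_1\cdots b_k,\qquad \lev(x)=\min\{k:b_k\geqslant x\}.\]
We use three elementary facts.
\begin{enumerate}
\item[(G1)] If $x<x'$, then $f^k(x)=o(f^k(x'))$. Also $\log D_k\sim b_{k-1}$ and $D_0+\dots+D_k\leqslant CD_k$.
\item[(G2)] If $u\geqslant v+3$ and $f(v)\geqslant3$, then $f(u)/10\geqslant f(v)+3$.
\item[(G3)] If $W_{n+1}\leqslant e^{AW_n}$ for all $n$, then $\lev(W_{n+k})\leqslant\lev(W_n)+k+C(A)$. Indeed, for large $l$ the inequality $W_n\leqslant b_l/(2A)$ implies $W_{n+1}\leqslant b_{l+1}/(2A)$.
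\end{enumerate}

Points near $0$ follow its orbit almost linearly. Similar estimates appear in \cite{PZ,HOP}.

\begin{lem}\label{lem:zero}
If $D_k|\zeta|$ is smaller than a suitable constant, then $|f^l(\zeta)-b_l|\leqslant CD_k|\zeta|$ for $l\leqslant k$, and
\[f^{k+1}(\zeta)=b_{k+1}+D_{k+1}\zeta(1+\theta),\qquad|\theta|\leqslant CD_k|\zeta|.\]
\end{lem}
\begin{proof}
The differences $u_l=f^l(\zeta)-b_l$ satisfy $u_{l+1}=b_{l+1}u_l(1+O(u_l))$ as long as $|u_l|\leqslant1$. By induction and (G1), $|u_l|\leqslant2D_l|\zeta|$ for $l\leqslant k$, and the relative errors add up to at most $CD_k|\zeta|$.
\end{proof}

Fix an increasing homeomorphism $\beta\colon(-1,\infty)\to\R$ with $\beta(0)=0$ and $\beta(t+1)=f(\beta(t))$, so that $\beta(k)=b_k$. The numbers $u_n=\beta(t+n)+\log\lambda$ satisfy $u_{n+1}=F(u_n)+O(1)$. Hence $\tau=\lim F^{-n}(u_n)$ exists, $F^n(\tau)-u_n\to0$, and $t\mapsto\tau$ is an increasing homeomorphism of $\R$ onto $(0,\infty)$. We reparametrize the hair by $g(t)=\gamma_\cc(\tau)$. It is then defined for
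\[t>t_\cc=\inf\{t\in\R:|c_n|\leqslant\beta(t+n)\text{ for all large }n\},\]
and \eqref{eq:tail} gives, uniformly for $t\geqslant t'>t_\cc$,
\begin{equation}\label{eq:hair}
f^n(g(t))=\beta(t+n)+2\pi ic_n+o(1)\qquad\text{as }n\to\infty.
\end{equation}
For tame itineraries $t_\cc=-\infty$.

\subsection{Folding the plane}
For $z\in\C$ we write
\[z_n=x_n+iy_n,\qquad x_n=\Re f^n(z),\quad y_n=|\Im f^n(z)|,\]
so that $z_{n+1}=f(x_n)(\cos y_n+i|\sin y_n|)$. This folded map sends the interior of each strip $S_j=\{j\pi\leqslant\Im z\leqslant(j+1)\pi\}$, $j\in\N$, conformally or anticonformally onto $\HH$. Let $L_j$ be its inverse. Then $L_0(w)=\Log(w/\lambda)$, $\Re L_j=\Re L_0$ and $|L_j'(w)|=1/|w|$. For a word $\omega=j_0\ldots j_{n-1}$ put $L_\omega=L_{j_0}\circ\dots\circ L_{j_{n-1}}$.

For the rest of this section, $\cc$ is exponentially bounded and does not end in zeros. No point $z\in\La$ has a real iterate, and the sign of $\Im f^n(z)$ is that of the first non-zero entry among $c_n,c_{n+1},\ldots$. By symmetry we assume $\La\subset\HH$. The itinerary and these signs determine the strips $S_{j_n}$ containing $z_n$, with
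\[j_n\in\{2|c_n|-1,\,2|c_n|\},\qquad j_n=0\iff c_n=0.\]
Conversely, the sequence $(j_n)$ determines the signs, which change exactly after the odd symbols. Hence
\[\La=\{z\in\overline\HH:z_n\in S_{j_n}\text{ for all }n\},\]
and this set is closed. The hair $g$ has no real iterates by \eqref{eq:hair}, so it lies in $\La$ as its tail does. By Theorem \ref{thm:SZ}, every escaping point of $\La$ lies on $g$ or is its landing point.

Since $\Lambda_{\sigma^{n+1}\cc}$ is closed and omits $0$, each function $x_n$ is bounded below on $\La$. By induction on $n$, it follows that $x_n\to+\infty$ as $z\to\infty$ in $\La$.

\subsection{Technical lemmas}
We call $n$ a \emph{return} if $c_n\neq0$. Let $n<n'$ be consecutive returns, $m=n'-n-1$ and $G=L_{j_n}\circ L_0^m$. The map $G$ sends $\HH$ into a strip of height $\pi$, so the Schwarz lemma gives
\begin{equation}\label{eq:contr}
|G(w)-G(w')|\leqslant\rho(w,w')\leqslant\frac{|w-w'|}{\pi j_{n'}}\qquad\text{for }w,w'\in S_{j_{n'}}.
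\end{equation}
The Taylor coefficients of $f^m$ at $0$ are non-negative. Therefore every $z\in\La$ satisfies
\begin{equation}\label{eq:major}
|z_{n'}-b_m|\leqslant f^m(|z_{n+1}|)-b_m=f^{m+1}(x_n)-b_m.
\end{equation}

The next lemma says that, at every return, the hair runs along the whole half-strip to the right of any point of $\La$.

\begin{lem}\label{lem:major}
Let $z\in\La$, let $n$ be a return and let $\beta(t+n)>x_n$. Then $t>t_\cc$ and $|\Re f^n(g(t))-\beta(t+n)|\leqslant3$. Consequently, $\La$ is the closure of the hair.
\end{lem}
\begin{proof}
We have $|c_l|\leqslant y_l\leqslant f^{l-n}(x_n)$ for $l>n$, so $t>t_\cc$. For $l\geqslant n$ put $\xi_l=\beta(t+l)>x_l$ and $e_l=|\Re f^l(g(t))-\xi_l|$.

Let $l<l'$ be consecutive returns, with $m$ and $G$ as above, and let $w=\xi_{l'}+iy_{l'}$. The $(m+1)$-st iterate $\psi$ of $\Log(\cdot/\lambda)$ maps the half-plane $\{\Re\zeta>b_m\}$ into $\{|\Im\zeta|<\pi/2\}$. Hence $|\psi'(\zeta)|\leqslant1/(\Re\zeta-b_m)$. Since $y_{l'}\leqslant\xi_{l'}-b_m$ by \eqref{eq:major}, we get
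\[|\Re G(w)-\xi_l|\leqslant|\psi(w)-\psi(\xi_{l'})|\leqslant1.\]
Now \eqref{eq:contr} gives $e_l\leqslant1+(e_{l'}+\pi)/\pi$. As $e_l\to0$ by \eqref{eq:hair}, we obtain $e_n\leqslant2/(1-1/\pi)<3$.

In particular, at each return some point of the hair is within distance $8$ of $z_n$. By \eqref{eq:contr}, these points of the hair converge to $z$.
\end{proof}

The definition of a chain gives $r^2\leqslant p_r-p_0\leqslant(\ell_r+1)^2/4$. So for large $r$
\begin{equation}\label{eq:chain}
r\leqslant\sqrt{p_r}\qquad\text{and}\qquad m_{p_r}\geqslant\ell_r\geqslant\tfrac32\sqrt{p_r}.
\end{equation}

\subsection{Non-landing hairs produce chains}
An orbit which jumps far to the left must then follow the orbit of $0$, and this forces a block of zeros. Chains record a sequence of such jumps.

\begin{lem}\label{lem:two}
If $\La$ contains two non-escaping points, then $\cc$ has a chain.
\end{lem}
\begin{proof}
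Call the points $z$ and $z'$, and put $X_n=\max(x_n,x_n')$, so that $f(X_{n-1})=\max(|z_n|,|z_n'|)$. By \eqref{eq:contr}, along the returns $|z_n-z_n'|\to\infty$ and $j_n=o(|z_n-z_n'|)$. Hence $y_n,y_n'\leqslant\max(\pi,f(X_{n-1})/2)$ at all late times. Let $R$ be large. If $n$ is late and $X_{n-1}\geqslant R$, then the point of larger modulus at time $n$ has real part
\[\text{either }\geqslant\tfrac45f(X_{n-1})\qquad\text{or }\leqslant-\tfrac45f(X_{n-1}).\]
In the second case we call $n$ a \emph{jump}.

Suppose that there are only finitely many jumps. At a late return $n$ we then have, say, $x_n\geqslant R$ and $x_n\geqslant x_n'+1$. It follows that $x_{n+1}\geqslant\frac45f(x_n)\geqslant2x_n$ and $x'_{n+1}\leqslant f(x_n)/e$, so both inequalities persist. Thus $z$ escapes, a contradiction. As $R$ was arbitrary, there are late jumps arbitrarily far to the left.

Now fix $R$, a small $\varepsilon>0$ and then a large $\ell^*$. Call a pair $(p,\ell)$ \emph{admissible} if $p$ is late, $\ell\geqslant\ell^*$ and $D_{\ell-1}\min(|z_p|,|z_p'|)\leqslant\varepsilon$. We have just seen that admissible pairs exist. For such a pair, Lemma \ref{lem:zero} gives
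\[m_p\geqslant\ell\qquad\text{and}\qquad X_{p+\ell}\geqslant b_\ell/2\geqslant f^\ell(-1)+3\geqslant R.\]
Let $p'-1$ be the first jump after the time $p+\ell$, and put $\ell'=p'-p\geqslant\ell+2$. By (G2), $X_n\geqslant f^{n-p}(-1)+3$ for $p+\ell\leqslant n\leqslant p'-2$. So at time $p'-1$ one of the points has real part at most $-f^{\ell'-1}(-1)$. By (G1),
\[\log D_{\ell'-1}\sim b_{\ell'-2}=o(f^{\ell'-1}(-1)),\]
so $(p',\ell')$ is admissible. Repeating this step produces a chain.
\end{proof}

\begin{lem}\label{lem:self}
If the hair accumulates at one of its own points, then $\limsup(m_n-n)>-\infty$. If it accumulates at $\infty$, then $\limsup(m_n-n)=+\infty$.
\end{lem}
\begin{proof}
Let $t_i\to t_\cc$, with $g(t_i)\to g(t)$ or $g(t_i)\to\infty$. Take $t'\in(t_\cc,t)$ in the first case, and any $t'>t_\cc$ in the second. For every large $n$ there is $i$ such that $t_i<t'$ and $z=g(t_i)$ satisfies $x_n\geqslant\beta(t'+n)+3$. By \eqref{eq:hair}, this inequality fails at some first time $l>n$. There $|z_l|\geqslant20\beta(t'+l)$ and $y_l\leqslant\beta(t'+l)$, so $x_l\leqslant-\beta(t'+l)$. For $k=\lfloor t'+l\rfloor$ the number $D_k|z_{l+1}|$ is small by (G1). Lemma \ref{lem:zero} gives $m_{l+1}\geqslant k+1>t'+l$. Hence $\limsup(m_n-n)\geqslant t'-1$.
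\end{proof}

\begin{cor}\label{cor:chain}
If the hair does not land, then $\cc$ has a chain.
\end{cor}
\begin{proof}
If Lemma \ref{lem:self} applies, there is $p_0$ such that $m_p\geqslant p-p_0$ for infinitely many $p$. A sparse sequence of such $p$ completes $p_0$ to a chain. Otherwise the accumulation set is a non-degenerate continuum of non-escaping points, and Lemma \ref{lem:two} applies.
\end{proof}

\subsection{Chains produce non-landing hairs}
Now let $\cc$ be tame. We say that $z$ \emph{follows $\cc$ up to time $n$} if $z_l$ lies in the interior of $S_{j_l}$ for $l\leqslant n$. The next lemma measures how far to the left a block of zeros pulls a curve.

\begin{lem}\label{lem:tip}
Let $p$ be large, $m_p\geqslant\ell\geqslant\frac32\sqrt p$ and $\ell'\geqslant\ell+2$. Suppose that $z$ follows $\cc$ up to time $n=p+\ell'-1$ and that $\big||x_n|-f^{\ell'-1}(v)\big|\leqslant1$. If $v=0$, then $x_{p-1}\leqslant-b_{\ell-1}$. If $v=-1$, then $x_{p-1}\geqslant-C$.
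\end{lem}
\begin{proof}
For $\ell\leqslant l<\ell'$ we have $\sqrt{p+l}\leqslant\frac23l+\sqrt l$. So tameness and (G3) give $y_{p+l}\leqslant b_{l-2}=o(f^l(v))$. Taking logarithms of moduli, we find by backward induction that $|x_{p+l}-f^l(v)|\leqslant1$ for $\ell\leqslant l\leqslant\ell'-2$. Hence $|z_{p+\ell}-f^\ell(v)|\leqslant2b_{\ell-2}$.

The $\ell$-th iterate of $\Log(\cdot/\lambda)$ is univalent on $\{\Re\zeta>b_{\ell-1}\}$, which contains $B(f^\ell(v),f^\ell(v)/2)$. By Koebe's theorem,
\[|z_p-v|\leqslant 4b_{\ell-2}/(f^\ell)'(v).\]
For $v=-1$ the right side is less than $\frac12$. For $v=0$ it is less than $\lambda e^{-b_{\ell-1}}$, because $D_\ell=\lambda e^{b_{\ell-1}}D_{\ell-1}$ and $b_{\ell-2}=o(D_{\ell-1})$. Since $|z_p|=f(x_{p-1})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(a) One direction, and the last sentence of the theorem, are Corollary \ref{cor:chain}. Conversely, let $(p_r)$ be a chain. Put $J_r=[f^{\ell_r-1}(-1),b_{\ell_r-1}]$, and fix a large $r_0$ and a number $x\in J_{r_0}$.

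Let $r>r_0$. Pulling back a horizontal segment gives an arc which follows $\cc$ up to time $p_r-1$ and on which $-x_{p_r-1}$ has range $J_r$. By \eqref{eq:chain} and Lemma \ref{lem:tip}, on some subarc $-x_{p_{r-1}-1}$ has range $J_{r-1}$. Continuing in this way, we find a point with $-x_{p_s-1}\in J_s$ for $r_0\leqslant s\leqslant r$ and $-x_{p_{r_0}-1}=x$.

Let $r\to\infty$ and take a limit of these points at time $p_{r_0}-1$. Pulling it back gives a point of $\La$ which satisfies the same conditions for all $s\geqslant r_0$. It does not escape, since $z_{p_s}\to0$. Different $x$ give different points, and all of them lie in the closure of the hair by Lemma \ref{lem:major}. So the hair does not land.

(b) One direction is Lemma \ref{lem:self}. For the other we use the following observation:
\begin{equation}\label{eq:star}
\text{if }z^{(n)}\in\La\text{ and }|x_n(z^{(n)})|=x_n(g(t)),\text{ then }z^{(n)}\to g(t)\text{ as }n\to\infty.
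\end{equation}
Indeed, at time $n-1$ the two orbits are within distance $4$. From some fixed time on, the orbit of $g(t)$ has modulus at least $10$. Each backward step down to that time therefore divides the distance by at least $6$.

Let $a\in\Z$ be such that $m_p\geqslant p+a$ for infinitely many $p$, and let $t<a$. For such $p$, apply Lemma \ref{lem:tip} to $z=g(-p)$ with $\ell=p+a$, $v=0$ and $\ell'$ large. It gives $x_{p-1}(g(-p))\leqslant-b_{p+a-1}\leqslant-x_{p-1}(g(t))$. So there is $t_p$ with
\[x_{p-1}(g(t_p))=-x_{p-1}(g(t)).\]
By \eqref{eq:hair} we have $t_p\to-\infty$, and by \eqref{eq:star} we have $g(t_p)\to g(t)$.

(c) If $\limsup(m_n-n)<\infty$, then the accumulation set is bounded by Lemma \ref{lem:self}. The continuum $\La\cup\{\infty\}$ is then the union of its proper subcontinua $\overline{g((-\infty,0])}$ and $g([0,\infty))\cup\{\infty\}$.

If $\limsup(m_n-n)=\infty$, the proof of (b) shows that the accumulation set is all of $\La\cup\{\infty\}$. Let $Y$ be a subcontinuum with non-empty relative interior. This interior contains some $g(t)$, and hence the points $g(t_p)$ for large $p$ as above. The continuous function $x_{p-1}\colon Y\to(-\infty,+\infty]$ therefore takes all values between $\pm x_{p-1}(g(t))$. By \eqref{eq:star}, $Y$ contains the dense set $g((-\infty,t))$. So proper subcontinua have empty interior, and the continuum is indecomposable.
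\end{proof}

\section{Proof of the Main Theorem}

\subsection{The pressure}
Let $\|\cdot\|$ denote the norm of a derivative in the hyperbolic metric of $\HH$. We have $\|L_j'(w)\|=|\sin y|/y\leqslant\min(1,1/j)$, where $y=\Im L_j(w)$. So for $t>1$ and all $w\in\HH$,
\begin{equation}\label{eq:sum}
\sum_{|\omega|=n}\|L_\omega'(w)\|^t\leqslant A_t^n,\qquad A_t=1+\sum_{j\geqslant1}j^{-t}.
\end{equation}

Let $B$ be a closed hyperbolic disc centred at $\alpha$. A word $\omega$ is a \emph{loop} if $L_\omega(B)$ meets $B$. The images of $B$ under all loops lie in one compact subset of $\HH$, which a fixed iterate of $L_0$ maps into any prescribed neighbourhood of $\alpha$. Together with \eqref{eq:Koebe}, this shows that for every $B$
\begin{equation}\label{eq:loops}
\PP(t)=\limsup_{n\to\infty}\frac1n\log Z_n,\qquad Z_n=\sum_{\text{loops of length }n}\sup_B|L_\omega'|^t.
\end{equation}

\begin{lem}
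The equation $\PP(t)=t\log|\alpha|$ has exactly one solution $d_\lambda$ in $(1,\infty)$, and $d_\lambda<2$.
\end{lem}
\begin{proof}
For loops, $\sup_B|L_\omega'|$ is comparable to $\|L_\omega'(\alpha)\|\leqslant1$. So on $(1,\infty)$ the function $\PP$ is convex and non-increasing, and $-t\log|\alpha|\leqslant\PP(t)\leqslant\log A_t$. In particular it is continuous there. Loops of one length map $B$ onto disjoint subsets of a bounded set, and comparing areas gives $\PP(2)\leqslant0$.

It remains to show that $\PP(t)\to\infty$ as $t\downarrow1$. Let $J$ be large and use only the symbols $j\in[\sqrt J,J]$. By induction, every point $w\in S_j$ of a corresponding backward orbit of $\alpha$ satisfies $|\Re w|\leqslant2\log J$ and $|w|\leqslant10j$. All these words are loops for a suitable $B$. Hence
\[\PP(t)\geqslant\log\sum_{\sqrt J\leqslant j\leqslant J}(10j)^{-t}.\]
Let $t\downarrow1$ and then $J\to\infty$.
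\end{proof}

\subsection{The lower bound}
Let $1<t<d_\lambda$, and choose $\varepsilon>0$ with $\PP(t)>(1+\varepsilon)t\log|\alpha|$. Put $r_\omega=\inf_B|L_\omega'|$, so that $r_{0^n}\asymp|\alpha|^{-n}$. Prefixing a fixed number of zeros to a loop gives a word which maps $B$ into its interior. So for some large $n$ there is a finite set $\mathcal W$ of such words of length $n$, not containing $0^n$, with
\[Z=\sum_{\omega\in\mathcal W}r_\omega^t\geqslant r_{0^n}^{-(1+\varepsilon)t}.\]
The sets $L_\omega(B)$ for $\omega\in\mathcal W\cup\{0^n\}$ are compact and pairwise disjoint.

Let $k_s=2^{2^s}$. Call an index $i$ \emph{forced} if $k_s\leqslant i<2k_s+s$ for some $s\geqslant2$, and \emph{free} otherwise. Let $X$ be the set of points $\bigcap_kL_{\omega_0}\circ\dots\circ L_{\omega_k}(B)$, where $\omega_i=0^n$ for forced $i$ and $\omega_i\in\mathcal W$ for free $i$. Choosing the free words independently, with probabilities $r_\omega^t/Z$, defines a measure $\mu$ on $X$.

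For large $k$, among the first $k$ indices there are at most $1+\varepsilon$ times as many forced ones as free ones. Hence a cylinder of length $k$ has measure at most $C\prod_{i<k}r_{\omega_i}^t$. By Koebe's theorem, two points whose codes first differ at index $k$ are at distance at least $C^{-1}\prod_{i<k}r_{\omega_i}$. Therefore $\mu(Y)\leqslant C(\diam Y)^t$ for all Borel sets $Y$, and $\dim_HX\geqslant t$.

The itineraries of points of $X$ are bounded, do not end in zeros, and satisfy $m_p-p\geqslant sn$ at $p=k_sn$. By Theorem \ref{thm:crit}(c) and its proof, each point of $X$ lies in an indecomposable continuum which is the accumulation set of a hair. The sets $\La$ with $\cc$ not ending in zeros are closed and pairwise disjoint, so the finite accumulation points of any non-landing hair belong to $\NN$. Thus all three sets in Theorem \ref{thm:main} have dimension at least $d_\lambda$, and it remains to bound $\dim_H\NN$ from above.

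\subsection{An exceptional set}
Fix $t>d_\lambda$ and a compact set $K\subset\HH$. By symmetry, and since hairs and preimages of $\R$ have dimension $1$, it suffices to consider the points $z\in K\cap\NN$ which lie on no hair and have no real iterate. We show that they form a set of dimension at most $t$.

Choose $\eta\in(0,1)$ with $\lambda\cos\eta>\frac1e$. We call $n$ an \emph{anchor} of $z$ if $y_n\geqslant\eta$. If $n$ is not an anchor, then
\begin{equation}\label{eq:low}
x_{n+1}\geqslant f(x_n)\cos\eta>0\qquad\text{and}\qquad y_{n+1}\geqslant\tfrac12f(x_n)y_n.
\end{equation}
The map $f\cos\eta$ has no real fixed point. So by (G2), for $k\geqslant C$,
\begin{equation}\label{eq:run}
x_{n+k}\geqslant b_{k-C}\quad\text{if none of }n,\dots,n+k-1\text{ is an anchor.}
\end{equation}
In particular, there are infinitely many anchors.

We measure expansion by
\[\Delta_n=\prod_{l<n}\frac{y_l}{|\sin y_l|}\qquad\text{and}\qquad E_n=y_n\Delta_n=y_0|(f^n)'(z)|.\]
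The hyperbolic derivative $\Delta_n\geqslant1$ is non-decreasing, and $E_{n+1}=E_n|z_{n+1}|$. If $x_n<0$, then $n-1$ is an anchor and $E_{n-1}\geqslant\eta$. Hence
\begin{equation}\label{eq:left}
x_n\geqslant-E_n/\eta\qquad\text{for all }n\geqslant1.
\end{equation}

Let $\mathcal D=\{-\log D_k:k\in\N\}$, and note that $0\in\mathcal D$. For $M\geqslant1$ let $\mathcal E_M$ be the set of $z\in K$ which have infinitely many anchors $n$ satisfying one of the conditions
\begin{enumerate}
\item[(E1)] $|\sin y_n|\leqslant(e^nE_n)^{-M}$,
\item[(E2)] $E_n\geqslant e^{Mn}$ and $\dist(x_n,\mathcal D)\leqslant E_n^{1/M}$.
\end{enumerate}

\begin{lem}\label{lem:exc}
If $M$ is large, then $\dim_H\mathcal E_M\leqslant t$.
\end{lem}
\begin{proof}
A \emph{cell} of order $n$ and column $k\in\Z$ is a set meeting $K$ of the form
\[L_\omega(\{w\in S_j:k\leqslant\Re w\leqslant k+1,\ \Im w\geqslant\eta\}),\qquad|\omega|=n.\]
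The rectangles here have bounded hyperbolic diameter. By \eqref{eq:Koebe}, we can assign to each cell a \emph{scale} $E\in\{1,2,4,\ldots\}$ such that $E_n\asymp E$ on it. Its diameter is then $\asymp E^{-1}$ and its area is $\asymp E^{-2}$. It is enough to cover the sets where (E1) or (E2) holds, for all $n$ together, so that the $t$-th powers of the diameters have a finite sum.

Cells of one order have disjoint interiors, so at most $CE^2$ of them have scale $E$. In each of these, the set where (E1) holds is covered by $C(e^nE)^M$ sets of diameter at most $C(e^nE)^{-M}$. The sum $\sum_{n,E}E^2(e^nE)^{-M(t-1)}$ is finite when $M(t-1)>2$.

For (E2), fix $1<t'<t$. By \eqref{eq:sum}, there are at most $CA_{t'}^{n+1}E^{t'}$ cells of order $n$ and scale $E$ in a given column. By \eqref{eq:left}, condition (E2) leaves at most $CE^{1/M}\log(2E)$ columns. It also requires $n\leqslant M^{-1}\log(CE)$. So the number of relevant cells of scale $E$ is at most
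\[CE^{t'+(1+\log A_{t'})/M}\log^2(2E),\]
and the exponent is less than $t$ when $M$ is large.
\end{proof}

Fix such an $M$, and assume from now on that $z\notin\mathcal E_M$. We call an anchor $n$ \emph{slow} if $E_n\leqslant e^{Mn}$, and \emph{fast} otherwise.

\subsection{Fast orbits are endpoints}
After a fast anchor the orbit leaves the strip $S_0$ at the first opportunity.

\begin{lem}\label{lem:fast}
Let $n$ be a late fast anchor, let $n'$ be the next anchor and $m=n'-n-1$. Then $n'$ is a return and $f^{m+1}(x_n)-b_m\leqslant4E_n^{2M}y_{n'}$.
\end{lem}
\begin{proof}
The number $E=E_n$ is large, $|\sin y_n|\geqslant E^{-2M}$ and $\dist(x_n,\mathcal D)>E^{1/M}$. If $x_n>0$, then $y_{n+1}\geqslant f(x_n)E^{-2M}>\pi$, and the claim holds with $m=0$.

If $x_n<0$, let $k\geqslant1$ be minimal with $x_n+\log D_k>0$. Then $\zeta=z_{n+1}$ satisfies
\[D_{k-1}|\zeta|\leqslant\lambda e^{-E^{1/M}},\qquad D_k|\zeta|\geqslant\lambda e^{E^{1/M}},\qquad\Im\zeta\geqslant E^{-2M}|\zeta|.\]
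By Lemma \ref{lem:zero}, none of $n+1,\dots,n+k$ is an anchor, while $y_{n+k+1}\geqslant\frac12E^{-2M}D_k|\zeta|>\pi$. So $m=k$. The same lemma gives $f^k(|\zeta|)-b_k\leqslant2D_k|\zeta|$.
\end{proof}

\begin{lem}\label{lem:land}
If $z$ has only finitely many slow anchors, then $z$ lies on a hair or is the landing point of a hair.
\end{lem}
\begin{proof}
By Lemma \ref{lem:fast}, the late anchors are exactly the late returns. So Section \ref{sec:crit} applies to the itinerary of $z$. For each return $n$ define $s_n$ by $\beta(s_n+n)=x_n$.

Let $n<n'$ be consecutive late returns. By \eqref{eq:major} and $y_{n'}>0$ we have $s_{n'}<s_n$. Let $s\in(s_{n'},s_n]$. By \eqref{eq:major} and Lemma \ref{lem:fast},
\[0<\beta(s+n')-x_{n'}\leqslant2(f^{m+1}(x_n)-b_m)\leqslant8E_n^{2M}y_{n'}.\]
By Lemma \ref{lem:major}, the point $w=g(s)$ is defined and $|w_{n'}-z_{n'}|\leqslant10E_n^{2M}y_{n'}$. Now \eqref{eq:contr} and \eqref{eq:Koebe} give
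\[|w_n-z_n|\leqslant\rho(w_{n'},z_{n'})\leqslant C\log E_n.\]
Applying \eqref{eq:Koebe} along the segment $[z_n,w_n]$, we obtain
\[|g(s)-z|\leqslant C(\log E_n)^9/E_n.\]
Hence $g(s)\to z$ as $s$ decreases to $s_\infty=\lim s_n\geqslant t_\cc$. If $s_\infty>t_\cc$, then $z$ is on the hair. Otherwise the hair lands at $z$.
\end{proof}

\subsection{Construction of the covering}
We may now assume that $z$ has infinitely many slow anchors. Its itinerary has a chain $(p_r)$. This is obvious if the itinerary ends in zeros. Otherwise $z$ is in the closure of its hair, but is neither on it nor its landing point, and Corollary \ref{cor:chain} applies. Put $q_r=p_r+\ell_r$. The intervals $[p_r,q_r)$ are disjoint and consist of zeros; we call them the \emph{blocks}. We will show that the orbit spends almost all of each block near $\alpha$.

The position of the orbit is controlled by
\[W_n=\max(n,E_n,|z_n|,1/y_n)\qquad\text{and}\qquad h_n=\lev(W_n).\]

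\begin{lem}\label{lem:levels}
The following hold for late $n$.
\begin{enumerate}[(i)]
\item $h_{n+k}\leqslant h_n+k+C$ for all $k\geqslant0$.
\item If none of $n+1,\dots,n+k$ is an anchor, then $k\leqslant h_n+C$.
\item If $n$ is a slow anchor, then $h_n\leqslant C\log n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $|\sin y_n|\geqslant e^{-CW_n}$. At anchors this is the failure of (E1), and at other times $\sin y_n\geqslant y_n/2$. Hence $W_{n+1}\leqslant e^{CW_n}$, and (G3) applies.

(ii) By \eqref{eq:low} and \eqref{eq:run}, for large $k$ we have $1>y_{n+k}\geqslant b_{k-C}\,y_{n+2}$. So $k\leqslant h_{n+2}+C$, and we use (i).

(iii) Let $a$ be the anchor preceding $n$. Then
\[E_a/|\sin y_a|=\Delta_{a+1}\leqslant\Delta_n\leqslant e^{Mn}/\eta.\]
So $E_a$, $1/|\sin y_a|$ and, by \eqref{eq:left}, $-x_a$ are at most $e^{Cn}$. Also $y_{a+1}\leqslant\max(\eta,y_n)\leqslant e^{Mn}$. Since $y_{a+1}=|z_{a+1}||\sin y_a|$ and $|z_{a+1}|=f(x_a)$, we get $W_{a+1}\leqslant\exp(e^{Cn})$. Thus $h_{a+1}\leqslant C\log n$. Now (ii) gives $n-a\leqslant C\log n$, and (i) finishes the proof.
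\end{proof}

Put $H_l=\rho(z_l,\alpha)$.

\begin{lem}\label{lem:end}
For infinitely many $r$ there is a time $N$ such that $0<q_r-N\leqslant C\log N$ and $H_l\leqslant CN$ for all $l\leqslant N$.
\end{lem}
\begin{proof}
We first show that infinitely many blocks contain an anchor. Suppose not, and take a late slow anchor $N$. Then $q_{r-1}\leqslant N<p_r$ for some $r$. By Lemma \ref{lem:levels},
\[p_r-p_{r-1}=\ell_r\leqslant h_{p_r-1}+C\leqslant p_r-N+C\log N.\]
Hence $\sqrt{p_{r-1}}\leqslant\ell_{r-1}\leqslant N-p_{r-1}\leqslant C\log N$, by \eqref{eq:chain}. This gives $N\leqslant C\log^2N$, which is false for large $N$.

Now let $a$ be the last anchor in a late block $[p_r,q_r)$, and let $N$ be the anchor preceding $a$. Since $a$ is not a return, $N$ is slow by Lemma \ref{lem:fast}. Lemma \ref{lem:levels} bounds, in turn, $h_N$, $a-N$, $h_a$ and $q_r-a$ by $C\log N$.

We have $y_{N+1}<\pi$, so $f(x_N)\leqslant\pi/|\sin y_N|\leqslant e^{CN}$. Moreover $x_N\geqslant-e^{CN}$ and $\eta\leqslant y_N\leqslant e^{MN}$. Therefore $H_N\leqslant CN$. Finally, $L_0(\alpha)=\alpha$ and $\rho(L_j(\alpha),\alpha)\leqslant C\log(\pi j)$ for $j\geqslant1$. As the maps $L_j$ do not increase $\rho$, it follows that
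\[H_l\leqslant H_{l+1}+C\log(\Delta_{l+1}/\Delta_l).\]
Summing gives $H_l\leqslant H_N+C\log\Delta_N\leqslant CN$.
\end{proof}

\begin{lem}\label{lem:near}
There is a closed hyperbolic disc $B\supset K$ centred at $\alpha$ with the following property. If $z_l\in S_0$ for $p\leqslant l<q$, and $H_q\leqslant R$ with $R\geqslant2$, then $z_l\in B$ for $p\leqslant l\leqslant q-C\log^2R$.
\end{lem}
\begin{proof}
For $p\leqslant l<q$, the number $H_{l+1}$ is the distance from $z_l$ to $\alpha$ in the hyperbolic metric of $S_0$. So $H_{l+1}\geqslant H_l$ and $H_{l+1}\geqslant|x_l|-C$. In particular $|x_l|\leqslant R+C$, and by \eqref{eq:run} anchors occur at least once in every $C\log R$ steps. At an anchor $H_l\leqslant2\log(1+|x_l|)+C$. Hence there is $H^*\geqslant1$ such that $H_{l+1}\geqslant2H_l$ at every anchor with $H_l\geqslant H^*$. This can happen at most $\log_2R$ times. So any disc $B\supset K$ of radius at least $H^*$ will do.
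\end{proof}

Take $r$ and $N$ from Lemma \ref{lem:end}. By Lemma \ref{lem:near} there is an integer $T\leqslant C\log^2N$ such that
\[z_l\in B\qquad\text{for }p_s\leqslant l\leqslant\min(q_s,N)-T,\quad1\leqslant s\leqslant r.\]
By \eqref{eq:chain} there are at most $\sqrt N$ such intervals, and the last one is non-empty. It ends at $n=N-T$. Since $\ell_1+\dots+\ell_r=p_r-p_0$ and $N<q_r\leqslant2p_r$, the total length of these intervals is at least
\[N/2-p_0-C\sqrt N\log^2N.\]

This leads to the covering. Fix $\varepsilon>0$. Let $\mathcal F_n$ be the family of sets $L_\omega(B)$, where $\omega$ is a word of length $n$ of the form
\[\omega=\omega_10^{u_1}\cdots\omega_k0^{u_k},\qquad k\leqslant2\sqrt n,\quad u_1+\dots+u_k\geqslant(\tfrac12-\varepsilon)n,\]
such that some orbit following $\omega$ is in $B$ at both ends of each of the $2k$ subwords. We have shown that every point still under consideration belongs to an element of $\mathcal F_n$ for infinitely many $n$.

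\subsection{Estimates on the covering}
Since $t>d_\lambda$, we can choose $\kappa$ with $\max(\PP(t),0)<\kappa<t\log|\alpha|$. By \eqref{eq:sum} and \eqref{eq:loops}, $Z_l\leqslant Ce^{\kappa l}$ for all $l$. The words $\omega_i$ are loops, and the chain rule and \eqref{eq:Koebe} give
\[\diam L_\omega(B)\leqslant C^k|\alpha|^{-(u_1+\dots+u_k)}\prod_{i=1}^k\sup_B|L_{\omega_i}'|.\]
The lengths of the subwords can be chosen in at most $(n+1)^{4\sqrt n+1}=e^{o(n)}$ ways. Therefore
\[\sum_{Q\in\mathcal F_n}(\diam Q)^t\leqslant\exp\Big(n\big[(\tfrac12+\varepsilon)\kappa-(\tfrac12-\varepsilon)t\log|\alpha|\big]+o(n)\Big).\]
For small $\varepsilon$ this is summable over $n$. So the points covered infinitely often have zero $t$-dimensional Hausdorff measure. Together with Lemmas \ref{lem:exc} and \ref{lem:land}, this gives $\dim_H(\NN\cap K)\leqslant t$. As $K$ and $t>d_\lambda$ were arbitrary, Theorem \ref{thm:main} is proved.\qed

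\section{Proof for postsingularly finite parameters}

Now assume that the orbit $\OO=\{f^n(0):n\in\N\}$ is finite. Then it ends on a repelling cycle and $J(f)=\C$. In this section there is no folding, and we write $z_n=f^n(z)$ and $E_n=|(f^n)'(z)|$.

\subsection{The partition of the plane}
By \cite[Theorem 4.3]{SZ2}, a hair with a preperiodic sequence lands at $0$. Let $\Gamma_0$ be this hair together with $0$, and let $\Gamma=\bigcup_{n\geqslant0}f^n(\Gamma_0)$. Then $\Gamma\cup\{\infty\}$ is a finite connected graph. So $\C\setminus\Gamma$ has finitely many components $U$, all simply connected. Let $\hat U$ be $U$ with its boundary hairs attached, where a hair having $U$ on both sides is attached twice. All branches of $f^{-n}$ are defined on $\hat U$.

By the \emph{$\OO$-length} of a path we mean its length in the metric $|dw|/\dist(w,\OO)$. Every branch $\psi$ of $f^{-n}$ is univalent on $B(w,\dist(w,\OO))$ and omits $\OO$. So Theorem \ref{thm:Koebe} gives:
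\begin{enumerate}
\item[(K1)] $\psi$ multiplies $\OO$-lengths by at most $4$;
\item[(K2)] along a path of $\OO$-length $L$, $|\psi'|$ changes by a factor of at most $e^{4L}$.
\end{enumerate}
Call a path between two points of $\hat U$ \emph{allowed} if it is homotopic in $\C\setminus\OO$ to a path in $\hat U$. Continuation of a branch along an allowed path agrees with its values on $\hat U$. For $\delta>0$ the set $\{w\in\hat U:\delta\leqslant\dist(w,\OO)\leqslant1/\delta\}$ is compact. Lifting it to the universal cover of $\C\setminus\OO$, we see that
\begin{enumerate}
\item[(K3)] any two of its points are joined by an allowed path of $\OO$-length at most $C(\delta)$.
\end{enumerate}

Let $\Sigma_k=\Sigma_0+2\pi ik$, $k\in\Z$, be the closures of the components of $f^{-1}(\C\setminus\Gamma_0)$. An iterate of $f$ maps $\Gamma_0$ to a periodic hair landing at a repelling point. So in a conformal coordinate near $0$, the end of $\Gamma_0$ is invariant under a linear contraction. Taking logarithms, we see that $\Sigma_0$ lies within bounded distance of
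\[Y=[0,\infty)\cup e^{i\theta}[0,\infty)\]
for some $\theta$ with $\cos\theta<0$. Consequently every $w\in\Sigma_k$ satisfies
\begin{equation}\label{eq:strip}
\begin{gathered}
1+|k|\leqslant C(1+|w|),\qquad|w|\leqslant C(1+|k|+|\Re w|),\\
\dist(w,Y)\leqslant C(1+|k|).
\end{gathered}
\end{equation}

The points whose orbits meet $\Gamma$ form a set of dimension $1$. Let $z$ be any other point. Define $U_n$ and $k_n$ by $z_n\in U_n\cap\Sigma_{k_n}$, and let $\psi_n$ be the branch of $f^{-n}$ on $\hat U_n$ with $\psi_n(z_n)=z$. Since $\Gamma$ is forward invariant, the branch of $f^{-1}$ taking $z_{n+1}$ to $z_n$ maps $\hat U_{n+1}$ into $\hat U_n\cap\Sigma_{k_n}$. We say that a hair $\gamma$ \emph{accompanies} $z$ if the hairs $f^n(\gamma)$ have copies in $\hat U_n$ which are mapped to each other by these branches.

\begin{lem}\label{lem:acc}
Some hair accompanies $z$. So does every hair which accumulates at $z$.
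\end{lem}
\begin{proof}
The set $V_n=\psi_n(U_n)$ is the component of $\C\setminus f^{-n}(\Gamma)$ containing $z$. A hair which meets $V_n$ is contained in it. This proves the second claim.

Hairs are dense in the plane, so $V_n$ contains the hair of some sequence $\cc^n$, and $|c^n_l-k_l|\leqslant C$ for $l<n$. Pass to a subsequence which converges entrywise to some $\cc$ and lies (weakly) on one side of $\cc$ in the lexicographic order. By \eqref{eq:strip}, $|c_l|\leqslant C(1+|z_l|)$, so $\cc$ is exponentially bounded.

Only finitely many hairs in $f^{-1}(\Gamma)$ have a given first entry. So for fixed $l$ and large $n$, none of them lies strictly between the hairs of $\sigma^l\cc$ and $\sigma^l\cc^n$. Hence $f^l(\gamma_\cc)$ lies in the component of $\C\setminus f^{-1}(\Gamma)$ containing $z_l$, or has this component on the chosen side. Thus $\gamma_\cc$ accompanies $z$.
\end{proof}

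\subsection{Construction of the covering}
Fix a small $\delta>0$, and call $n$ a \emph{regular} time if $\dist(z_n,\OO)\geqslant\delta$. There are infinitely many regular times, because the cycle in $\OO$ is repelling. At these times $\dist(z_{n-1},\OO)\geqslant\delta/C$, and $E_{n-1}\to\infty$. Indeed, otherwise by Theorem \ref{thm:Koebe} infinitely many iterates would map a fixed disc about $z$ onto sets of bounded diameter. This is impossible, as the disc contains a repelling periodic point. Put
\[R_n=\frac{1+|z_n|}{1+|k_n|}.\]

\begin{lem}\label{lem:psfexc}
For every $z$ outside a set of dimension at most $1$ there is $M$ such that $R_n\leqslant E_{n-1}^M$ at all late regular times.
\end{lem}
\begin{proof}
Fix $M\geqslant1$. Suppose that $R_n>E_{n-1}^M$ at a late regular time. Then $\Re z_{n-1}$ is large. By \eqref{eq:strip}, $z_{n-1}$ lies within $CE_{n-1}^{-M}$ of $f^{-1}(Y)$, which consists of two horizontal lines and their translates by $2\pi i\Z$.

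Tile a half-plane $\{\Re w\geqslant R\}$ by unit squares, and call a pullback of a square under a branch of $f^{-l}$ a cell of order $l$. As before, a cell has a dyadic scale $E$ with $|(f^l)'|\asymp E$ on it. If cells of orders $l<l'$ share a point $w$, then by (K1) and $0\in\OO$,
\[\frac{|(f^{l'})'(w)|}{\dist(f^{l'}(w),\OO)}\geqslant\frac{|(f^{l+1})'(w)|}{4\,|f^{l+1}(w)|}=\frac{|(f^l)'(w)|}4.\]
So for large $R$ their scales differ. Thus cells of scale $E$ have disjoint interiors, and at most $CE^2$ of them meet a given bounded set. In each one, the relevant points are covered by $CE^M$ sets of diameter at most $CE^{-M}$. The sum $\sum_EE^{2+M-Mt}$ is finite for $t>1+2/M$.

Hence the points with $R_n>E_{n-1}^M$ at infinitely many regular times form a set of dimension at most $1+2/M$. Take the intersection of these sets over all $M$.
\end{proof}

\subsection{Estimates on the hair}
Let $z$ and $M$ be as in Lemma \ref{lem:psfexc}. For $A>1$ put
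\[Q_n(A)=\{w\in\hat U_n\cap\Sigma_{k_n}:|w|\leqslant A(1+|z_n|),\ \dist(w,\OO)\geqslant1/A\}.\]

\begin{lem}\label{lem:shrink}
For each $A$, the sets $\psi_n(Q_n(A))$ converge uniformly to $z$ along the regular times.
\end{lem}
\begin{proof}
Fix a large $R$, and let $w\in Q_n(A)$. We claim that $z_n$ and $w$ are joined by an allowed path which consists of a piece of bounded $\OO$-length and at most two radial segments in $\{|\zeta|\geqslant R\}$, along each of which the modulus changes by a factor of at most $CR_n$.

If $|k_n|$ is large, then $\Sigma_{k_n}$ lies in $U_n$ and avoids both $[0,\infty)$ and the disc $B(0,|k_n|/C)$. We go radially to the boundary of this disc and then along it. If $|k_n|$ is bounded, join each of the two points that lies outside $B(0,R)$ to $\partial B(0,R)$ by a path in $\hat U_n\setminus B(0,R)$. This path does not cross $\Gamma_0$, so the argument changes by a bounded amount along it. It is therefore homotopic to a radial segment followed by an arc of bounded length. The claim now follows from (K3).

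Pull the path back by one step, and let $L=\log(2+CR_n)$. The radial segments become horizontal segments of length at most $L$, at distance at least $1$ to the right of $\OO$. Each has $\OO$-length at most $\log(1+L)$. The remaining piece has bounded $\OO$-length by (K1), and bounded Euclidean length because $|f'(\zeta)|\geqslant\dist(f(\zeta),\OO)$. By (K2),
\[|\psi_n(w)-z|\leqslant C(1+L)^9/E_{n-1}.\]
This tends to $0$, since $L\leqslant M\log E_{n-1}+C$.
\end{proof}

\begin{lem}\label{lem:psfland}
A hair which accompanies $z$ passes through $z$ or lands at $z$.
\end{lem}
\begin{proof}
Let the hair be $\gamma_\cc$. By \eqref{eq:strip}, for a large constant $C_0$ the numbers $v_n=C_0(1+|z_n|)$ satisfy $2\pi|c_n|\leqslant v_n$, $F(v_n)>v_{n+1}$ and $F(3v_n)>3v_{n+1}$. So \eqref{eq:tail} holds for $\gamma_{\sigma^n\cc}$ on $[3v_n,\infty)$, and $\tau_n=F^{-n}(3v_n)$ strictly decreases to some $\tau_\infty\geqslant\tau_\cc$. It suffices to show that the arcs $I_n=\gamma_\cc([\tau_{n+1},\tau_n])$ converge to $z$.

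By \eqref{eq:tail}, the moduli on $f^{n+1}(I_n)$ lie between $v_{n+1}$ and $3F(3v_n)$. So $f^n(I_n)$ lies well to the right of $\OO$ and has real parts at most $3v_n+C$. By \eqref{eq:strip}, $f^n(I_n)\subset Q_n(A)$ for a constant $A$. For regular $n$ we can now apply Lemma \ref{lem:shrink}.

Suppose that $n$ is late and not regular, and let $m<n$ be the last regular time. We show that $f^m(I_n)\subset Q_m(A')$ for another constant $A'$. Since $m\to\infty$ with $n$, this will finish the proof.

For $m<l\leqslant n$ let $a_l\in\OO$ be the point within $\delta$ of $z_l$, so that $f(a_l)=a_{l+1}$. The cycle is repelling and $\delta$ is small. Hence the branch $\chi$ of $f^{-(n-m-1)}$ with $\chi(a_n)=a_{m+1}$ is univalent on $B(a_n,2\delta)$, has uniformly bounded derivative, and sends $z_n$ to $z_{m+1}$. Follow a path in $U_n$ from $z_n$ until it first reaches a point $w$ with $|w-a_n|=\delta$. Along this path $\chi$ agrees with the branch on $\hat U_n$ that sends $z_n$ to $z_{m+1}$. By Koebe's theorem,
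\[|z_{m+1}-a_{m+1}|/C\leqslant|\chi(w)-a_{m+1}|\leqslant C\delta.\]
By (K3) and (K1), every $\zeta\in f^{m+1}(I_n)$ is joined to $\chi(w)$ by a path of bounded $\OO$-length. Along such a path $\log|\cdot-a|$ changes by a bounded amount for each $a\in\OO$. Therefore
\begin{equation}\label{eq:away}
|\zeta|\leqslant C\qquad\text{and}\qquad|\zeta-a|\geqslant|z_{m+1}-a|/C\quad\text{for all }a\in\OO.
\end{equation}

Let $\zeta'\in f^m(I_n)$ be the preimage of $\zeta$. Taking $a=0$ gives $\Re z_m-C\leqslant\Re\zeta'\leqslant C$. So $|\zeta'|\leqslant C(1+|z_m|)$ by \eqref{eq:strip}. Finally, suppose that $|\zeta'-a|<\varepsilon$ for some $a\in\OO$. By \eqref{eq:away}, both $\zeta$ and $z_{m+1}$ lie within $C\varepsilon$ of $f(a)$, which is not on $\Gamma_0$. As $\zeta'$ and $z_m$ lie in the same set $\Sigma_{k_m}$, for small $\varepsilon$ we get $|z_m-a|\leqslant C\varepsilon<\delta$. This contradicts the regularity of $m$, so $\dist(\zeta',\OO)$ is bounded below.
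\end{proof}

Remove from the plane the hairs, the preimages of $\Gamma$ and the exceptional set of Lemma \ref{lem:psfexc}. Together they have dimension $1$. By Lemmas \ref{lem:acc} and \ref{lem:psfland}, some hair lands at each remaining point, and every hair which accumulates at such a point lands there. So both sets in Theorem \ref{thm:psf} have dimension at most $1$. Both contain curves, and the theorem follows.\qed

\end{document}
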